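\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\def\pg{\mathrm{PG}}
\def\gf{\mathrm{GF}}
\def\q{\mathrm{Q}}
\def\h{\mathrm{H}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\E{\mathcal{E}}
\newcommand{\erz}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}

\begin{document}
\title{Sharp bounds for small generator blocking sets of finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generator blocking set of a polar space is a set of generators meeting every
generator. De Beule, Hallez, Metsch and Storme described the smallest such sets
in $\q(2n,q)$, $\q^-(2n+1,q)$ and $\h(2n,q^2)$. We extend their theorem to the
optimal range in all three families. In particular, a generator blocking set of
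$\q^-(2n+1,q)$ with fewer than $q^2+q$ elements, or of $\h(2n,q^2)$, $q\ge3$,
with fewer than $q^3+q^2$ elements, contains a pencil or a cone over a cover of
a subquadrangle. New lower bounds for maximal partial spreads follow.
\end{abstract}

{\bf keywords:} blocking sets, partial spreads, finite classical polar spaces,
lacunary polynomials.

\section{Introduction and definitions}

Consider a point $X$ of a finite generalized quadrangle of order $(s,t)$. The
$t+1$ lines on $X$ cover $X^\perp$, so every line meets one of them. Delete one
line $\ell$ from this pencil, and for each of the $s$ points of
$\ell\setminus\{X\}$ add another line on that point. The resulting $t+s$ lines
still meet every line, but they no longer cover a hyperplane section from
within. We will see that in $\q^-(5,q)$, and in $\h(4,q^2)$ with $q\ge3$, this
cannot happen with fewer lines, and that the same is true in every rank.

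Throughout, $\S_n$ is one of the polar spaces $\q(2n,q)$, $\q^-(2n+1,q)$,
$\h(2n,q^2)$ of rank $n$, and $(s,t)$ is $(q,q)$, $(q,q^2)$, $(q^2,q^3)$
respectively. Thus $\S_2$ is a generalized quadrangle of order $(s,t)$, see
\cite{PT}. Dimensions of subspaces are vector space dimensions, so the
\emph{generators} of $\S_n$ have dimension $n$. A \emph{generator blocking set}
is a set $\L$ of generators such that every generator has a point in common
with an element of $\L$. We write $|\L|=t+1+\delta$. A \emph{hole} is a point of
$\S_n$ that lies in no element of $\L$.

A subspace $\Pi$ of codimension $n-1$ of the ambient space meets every
generator. We say that $\Pi$ is of \emph{pencil type} if $\Pi=\nu^\perp$ for a
singular subspace $\nu$ of dimension $n-1$. It is of \emph{quadrangle type} if
$\Pi\cap\S_n$ is a cone with a vertex $\nu$ of dimension $n-2$ over
$\q^+(3,q)$, $\q(4,q)$, $\h(3,q^2)$ respectively; this base is a quadrangle of
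order $(s,t/s)$. A \emph{standard example} is a set of generators that lie in
such a subspace $\Pi$ and cover $\Pi\cap\S_n$. So it is the pencil of the $t+1$
generators on $\nu$, or a cone over a line cover of the base. It has at least
$t+1$ elements and is a generator blocking set.

For $q\ge3$, let $q+1+\epsilon$ be the size of a smallest non-trivial blocking
set of $\pg(2,q)$. De Beule, Hallez, Metsch and Storme \cite[Theorem 3.1]{DHMS}
proved that $\L$ contains a standard example if
\[
\begin{array}{ll}
\delta<\min\{\frac{q-1}{2},\epsilon\} & \mbox{for }\q(2n,q),\\[2pt]
\delta\le\frac12\bigl(3q-\sqrt{5q^2+2q+1}\bigr)\approx0.38\,q & \mbox{for }\q^-(2n+1,q),\\[2pt]
\delta<q-3 & \mbox{for }\h(2n,q^2).
\end{array}
\]
For partial spreads in rank $2$, there are also the results of Metsch
\cite{M06}, which reach $\delta<4q/9$ in $\q^-(5,q)$, and of Metsch and Storme
\cite{MS}, which reach $\delta$ of order $q^{3/2}$ in $\h(4,q^2)$. We know of no
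stronger results. The following theorem will be proved.

\begin{Th}\label{th:main}
Let $\L$ be a generator blocking set of $\S_n$, $n\ge2$, with
$|\L|=t+1+\delta$. Then $\L$ contains a standard example in each of the
following cases.
\begin{compactenum}[\rm (a)]
\item $\S_n=\q(2n,q)$, $q\ge3$, and $\delta<\epsilon$.
\item $\S_n=\q^-(2n+1,q)$ and $\delta\le q-2$.
\item $\S_n=\h(2n,q^2)$, and either $q\ge3$ and $\delta\le q^2-2$, or $q=2$ and
$\delta\le1$.
\end{compactenum}
\end{Th}

None of these ranges can be enlarged, for any $n$ and $q$; see
Section~\ref{sec:remarks}. (For $\h(2n,4)$ this last assertion relies on a
published computer result.) Part (a) adds to \cite{DHMS} only the case
$\delta=\frac{q-1}2$ with $q$ prime. The main content is in (b) and (c).

Section~\ref{sec:rank2} treats rank $2$. There we attach to $\L$ a differential
form on an algebraic surface, which takes the place of the R\'edei polynomial.
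It yields an analogue of the Blokhuis--Brouwer bound on tangents \cite{BB}, and
a lacunary function on the Hermitian curve, which we treat by the method of
R\'edei \cite{Re} and Blokhuis \cite{Bl}. Section~\ref{sec:rankn} passes to
arbitrary rank. As in \cite{DHMS} we project from holes, but we do so without
any loss in $\delta$.

\section{Generalized quadrangles}\label{sec:rank2}

In this section $\S$ is $\q^-(5,q)$ or $\h(4,q^2)$, so $t=qs$. We assume that
$\L$ is a counterexample to Theorem~\ref{th:main} for $\S$ that is minimal
under inclusion. In particular $\delta\le s-2$. Let $w(P)$ be the number of
lines of $\L$ on the point $P$, and put $k(m)=\sum_{P\in m}w(P)\ge1$ for every
line $m$ of $\S$. The first lemma is essentially contained in \cite{DHMS}.

\begin{Le}\label{le:hyp}
Every hyperplane contains a hole and at most $\delta+q+1$ lines of $\L$.
Moreover $\delta\ge0$, and $w(X)\le\delta+1$ for all points $X$.
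\end{Le}
\begin{proof}
Suppose that the hyperplane $\Pi$ has no hole. If $\Pi=X^\perp$ and $j$ lines
on $X$ are not in $\L$, then their $js$ points other than $X$ lie on distinct
lines of $\L$. Hence $t+1-j+js\le|\L|<t+s$, so $j=0$ and $\L$ contains a
pencil. If $\Pi$ is not tangent, then it meets $\S$ in a quadrangle of order
$(s,q)$, and some point $X$ of this quadrangle lies on no line of $\L$ inside
$\Pi$. The $(q+1)s=t+s$ points of $\Pi\cap X^\perp$ other than $X$ then lie on
distinct lines of $\L$. Both cases are impossible.

The $t+1$ lines on a hole of $\Pi$ meet distinct lines of $\L$, so
$\delta\ge0$. At least $t-q$ of them are not in $\Pi$, and $t$ of them are not
if $\Pi=X^\perp$ with $w(X)>0$. The lines of $\L$ that they meet are not in
$\Pi$. This gives both bounds.
\end{proof}

\subsection{A differential form attached to $\L$}

Varieties are considered over the algebraic closure of $\gf(q)$, of
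characteristic $p$. \emph{Rational} means defined over $\gf(q^2)$, and $\equiv$
is numerical equivalence. For $\h(4,q^2)$, the surface in the next lemma and
its tangent bundle were studied by Cheng \cite{Ch}.

\begin{Le}\label{le:surface}
There is a smooth connected projective surface $Y$ over $\gf(q^2)$ whose
rational points are the lines of $\S$, with a smooth curve $C_P$ for every
point $P$ of $\S$, a line bundle $\A$, and a rational twisted vector field
$\theta\in H^0(T_Y\otimes\A)$, such that the following hold.
\begin{compactenum}[\rm (a)]
\item The rational points of $C_P$ are the lines on $P$. Two of these curves
meet only in rational points, and transversally. The divisors
$T_m=\sum_{P\in m}C_P$ all have the same ample class $T$, and
\[
T\cdot C_P=1,\quad T^2=s+1,\quad C_P^2=1-s,\quad \A\cdot C_P=t+s-q-1 .
\]
\item The field $\theta$ is tangent to every $C_P$ and vanishes exactly at the
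rational points. Near each of them, in suitable coordinates,
\begin{equation}\label{eq:theta}
\theta=(x-x^{q^2})\,\partial_x+(y-y^{q^2})\,\partial_y .
\end{equation}
\item For $G=\sum_{\ell\in\L}T_\ell$, we have
$H^1(Y,K_Y\otimes\A^{-2}(G))=0$.
\end{compactenum}
\end{Le}
\begin{proof}
The quadrangle $\q^-(5,q)$ is dual to $\h(3,q^2)$. In this case let $Y$ be the
surface $\sum X_i^{q+1}=0$, let the $C_P$ be its lines, and put
$\A=\O(q^2-1)$ and $\theta=-\sum X_i^{q^2}\partial/\partial X_i$. The $T_m$ are
tangent plane sections, and (a) and (b) are immediate. Part (c) holds because
$H^1(Y,\O(j))=0$ for all $j$.

Now let $\S=\h(4,q^2)$, with the form
\[
h(X,X')=X_1X_4'^q+X_4X_1'^q+X_2X_5'^q+X_5X_2'^q-X_3X_3'^q .
\]
Let $Y$ be the scheme of all lines $m$ with $h(m,m)=0$. It is given by four
equations in the Grassmannian. Let $\U$ be the tautological bundle, let $\O(1)$
be the Pl\"ucker bundle, and put $m^\perp=\{X:h(X,m)=0\}$. The tangent space at
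$m$ is $\mathrm{Hom}(m,m^\perp/m)$, so $Y$ is a smooth surface. From
$\det\U^\perp=\O(-q)$ we get
\[
T_Y=\U^\vee(1-q),\qquad \Omega_Y=\U(q-1),\qquad K_Y=\O(2q-3).
\]
Let $C_P$ consist of the lines on $P$. It is a Hermitian plane curve of degree
$q+1$, and its tangent vector at $m$ is a homomorphism with kernel $P$. This
gives the first two statements of (a).

Let $\sigma$ raise coordinates to the power $q^2$, and let $\ell$ be a line of
$\S$. A line $m\in Y$ meeting the plane $\ell^\perp$ does so in a point $X$ of
$\ell$. If $X$ is not rational, then
$m\subset\erz{X,\sigma^{-1}X}^\perp=\ell^\perp$, so $m=\ell$. Hence the
Pl\"ucker hyperplane section defined by $\ell^\perp$ has support $T_\ell$. By
symmetry it is a multiple of $T_\ell$, and intersecting with $C_P$ for
$P\notin\ell$ shows that it is $(q+1)T_\ell$. With $\A=\O(q^2-1)$, the rest of
(a) follows. Also $Y$ is connected, as $T_\ell$ is ample and connected.

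Since $h(\sigma X,X')=h(X',X)^q$, we have $\sigma m\subset m^\perp$. The map
$\U\to\U^\perp/\sigma^*\U=\O(q^2-q)$ is a section $\theta$ of $T_Y\otimes\A$,
and it vanishes exactly where $m=\sigma m$. Let $U\subset Y$ be the open set of
lines spanned by
\[
(1,0,a_1,v_{11},v_{12})\ \mbox{ and }\ (0,1,a_2,v_{21},v_{22}),
\qquad v_{ij}+v_{ji}^q=a_ia_j^q .
\]
Here $x=a_1$ and $y=a_2$ are \'etale coordinates. The vector $(0,0,1,x^q,y^q)$
generates both $m^\perp/m$ and $m^\perp/\sigma m$, and with this trivialization
$\theta$ is given on $U$ by \eqref{eq:theta}. For $P=(0,1,0,0,0)$, the curve
$C_P\cap U$ is the component $y=v_{12}=v_{21}=v_{22}=0$ of $y=0$, so $\theta$
is tangent to it. The unitary group now gives (b).

The bundle in (c) is $\E^{-1}$, where $\E\equiv(t-q-\delta)T$ is ample. We have
$\Omega_Y\subset\O(q-1)^5$, $\O(q-1)\equiv(q^2-1)T$ and $2(t-q-\delta)>q^2-1$.
Hence $H^0(\Omega_Y\otimes\E^{-p^j})=0$ for all $j\ge1$. The cokernel of
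$\O_Y\to \mathrm{Fr}_*\O_Y$ embeds in $\mathrm{Fr}_*\Omega_Y$, so the Frobenius
maps $H^1(\E^{-p^{j-1}})\to H^1(\E^{-p^j})$ are injective (cf.\ \cite{Mu}).
These groups vanish for large $j$, and (c) follows.
\end{proof}

The divisor $G=\sum_Pw(P)C_P$ has multiplicity $k(m)\ge1$ at the rational point
$m$. Let $I$ be the ideal sheaf of the set of rational points. By
Lemma~\ref{le:surface}~(b), contraction with $\theta$ gives the Koszul sequence
\[
0\to K_Y\otimes\A^{-2}(G)\to\Omega_Y\otimes\A^{-1}(G)\to I(G)\to0 .
\]
So by Lemma~\ref{le:surface}~(c) there is a rational section $\omega$ of
$\Omega_Y\otimes\A^{-1}(G)$ such that $\omega(\theta)$ has divisor $G$.

Let $Z$ be the divisorial part of the zero scheme of $\omega$. Then $Z\le G$,
so $Z=\sum z(P)C_P$ with $0\le z\le w$. Dividing $\omega$ by an equation of $Z$
gives a form $\omega'$ with isolated zeros, and $\omega'(\theta)$ has divisor
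$\Gamma=G-Z$. We put
\[
w'=w-z,\quad z(m)=\sum_{P\in m}z(P),\quad k'(m)=k(m)-z(m),\quad
F=k-1,\quad F'=k'-1,
\]
and $\delta_P=\delta-Z\cdot C_P$, so that $\Gamma\cdot C_P=t+1+\delta_P$. A
line $m$ is \emph{rich} if $k'(m)\ge2$. A point $P$ is \emph{simple} if
$w(P)\ge1$ and $z(P)=0$.

\begin{Le}\label{le:form}
\begin{compactenum}[\rm (a)]
\item Every line has $k'(m)\ge1$, and $\omega'(m)=0$ if and only if $m$ is
rich. Similarly, $\omega(m)=0$ if and only if $k(m)\ge2$.
\item If $w'(P)\ge1$, then $P$ lies on at most $\delta_P+q+1$ rich lines.
\item If $w'(P)\ge2$, then $z(P)\ge q$. In particular, $w(P)=1$ for every
simple point $P$.
\item Every line of $\L$ contains a simple point.
\end{compactenum}
\end{Le}
\begin{proof}
(a) By \eqref{eq:theta}, $\omega'(\theta)$ vanishes at $m$ and has linear part
$\omega'(m)$. The same applies to $\omega$.

(b) On $C_P$, the form $\omega'$ annihilates $\theta$, and hence the tangent
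bundle of $C_P$. So it restricts to a non-zero section of
$\O(\Gamma-C_P)\otimes\A^{-1}|_{C_P}$. This bundle has degree $\delta_P+q+1$.
Now apply (a).

(c) All $t+1$ lines on $P$ are rich, and $\delta_P\le\delta+(s-1)z(P)$. By (b),
$(s-1)z(P)\ge t-q-\delta>(s-1)(q-1)$.

(d) Let $\ell\in\L$. By minimality, some line $m$ meets no element of
$\L\setminus\{\ell\}$. If $m\ne\ell$, then $k(m)=1$, so $\omega(m)\neq0$ and
the point $\ell\cap m$ is simple. If $m=\ell$, then $w=1$ on $\ell$, and
$k'(\ell)\ge1$ gives a simple point.
\end{proof}

\begin{Le}\label{le:count}
Suppose that $w'\le1$ everywhere. Let $\M'$ be the set of points with $w'=1$,
and put $\delta'=\delta-\frac1{s+1}\sum_Pz(P)$, so that
$|\M'|=(s+1)(t+1+\delta')$. Then the average of $\delta_P$ over $\M'$ is at
most $\delta'$, and
\begin{align*}
\sum_{m\ \mathrm{rich}}(F'(m)-q)^2\le{}&|\M'|\bigl(t+s+q^3+q^2+(q^2+1)\delta'\bigr)\\
&-(q+1)^2(t+1)\bigl(t+s+(s+1)\delta'\bigr).
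\end{align*}
\end{Le}
\begin{proof}
We have $\Gamma\cdot T=|\M'|$ and $\Gamma^2=\sum_{P\in\M'}(t+1+\delta_P)$. So
the first claim is the Hodge index inequality
$\Gamma^2\le(\Gamma\cdot T)^2/T^2$. For $P\in\M'$,
\begin{equation}\label{eq:sum}
\sum_{m\ni P}F'(m)=(\Gamma-C_P)\cdot C_P=t+s+\delta_P .
\end{equation}
Sum \eqref{eq:sum} and the bound of Lemma~\ref{le:form}~(b) over $\M'$. This
gives, with sums over the rich lines,
\[
\sum F'(F'+1)\le|\M'|(t+s+\delta'),\qquad \sum(F'+1)\le|\M'|(\delta'+q+1).
\]
As $\S$ has $(t+1)(st+1)$ lines, counting flags gives
$\sum F'=(t+1)(t+s+(s+1)\delta')$. Now use
$(F'-q)^2=F'(F'+1)+q^2(F'+1)-(q+1)^2F'$.
\end{proof}

\subsection{The case $\S=\q^-(5,q)$}

Here $w\le\delta+1\le q-1$ by Lemma~\ref{le:hyp}, so $w'\le1$ by
Lemma~\ref{le:form}~(c). Hence $F'\le q$. For $P\in\M'$, equation
\eqref{eq:sum} and Lemma~\ref{le:form}~(b) give
$q^2+q+\delta_P\le q(\delta_P+q+1)$, that is, $\delta_P\ge0$. So
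$0\le\delta'\le q-2$, and Lemma~\ref{le:count} reads
\[
\sum_{m\ \mathrm{rich}}(F'(m)-q)^2\le(q+1)\,\delta'\bigl((q^2+1)\delta'-q(q-1)^2\bigr).
\]
Since $(q^2+1)(q-2)<q(q-1)^2$, this forces $\delta'=0$. It follows that every
rich line is contained in $\M'$, and that $\delta_P=0$ for all $P\in\M'$. By
\eqref{eq:sum}, each point of $\M'$ lies on $q+1$ rich lines. So $\M'$ is a
subquadrangle of order $(q,q)$. By the theorem of Buekenhout and Lef\`evre
\cite[Chapter 4]{PT}, a generalized quadrangle fully embedded in a finite
projective space is a classical one in its natural embedding. Hence $\M'$ is a
hyperplane section $\q(4,q)$. This hyperplane has no hole, contrary to
Lemma~\ref{le:hyp}. We have proved the following.

\begin{Th}\label{th:q5}
A generator blocking set of $\q^-(5,q)$ with fewer than $q^2+q$ lines contains
a pencil or a cover of a hyperplane section $\q(4,q)$.
\end{Th}

\subsection{The case $\S=\h(4,q^2)$}

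Let $\ell\in\L$, and let $o=o(\ell)$ be the number of other lines of $\L$
meeting $\ell$, so that $F(\ell)=s+o$. Let $P$ be a simple point of $\ell$. We
choose the chart $U$ from the proof of Lemma~\ref{le:surface} such that $C=C_P$
meets $U$ in the affine curve $y=0$, $v^q+v=x^{q+1}$, and such that $\ell$ is
the point $\infty$ of $C$. We use the following facts about the Hermitian curve.
\begin{compactenum}[\rm (H1)]
\item The functions $x$ and $v$ have poles of order $q$ and $q+1$ at $\infty$,
and $\dv(dx)=(q^2-q-2)\infty$. The tangent at a rational point meets $C$ in no
other point.
\item A non-constant function on $C$ has degree at least $q$. For $q\ge3$,
every function of degree $q$ is given by the projection from a point of $C$
(Noether's theorem, see \cite{Ha}).
\item If $D$ is a rational divisor of degree $0$, then $(q+1)D\sim0$ \cite{RS}.
\item If $E\ge0$ and $\deg E\le q-2$, then every divisor in $|(q+1)\infty+E|$
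contains $E$. This follows from the Riemann--Roch theorem, since $E$ imposes
independent conditions on the plane curves of degree $q-3$.
\end{compactenum}

As in Lemma~\ref{le:form}~(b), $\omega$ restricts to a non-zero section $\beta$
of the bundle $\O(G-C)\otimes\A^{-1}|_C$, of degree $\delta+q+1$. Let $b$ be
its order at $\infty$. Then $b\ge1$ and
\begin{equation}\label{eq:zb}
z(\ell)\le b\le\delta+q+1,\qquad\mbox{with $z(\ell)\le b-1$ if $\ell$ is rich.}
\end{equation}

\begin{Le}\label{le:u}
Suppose that $o<t-q$. Then there are a rational function $u$ on $C$, with affine
polar divisor $R$, and effective affine divisors $\Phi$, $\Psi$, $J$ such that
\[
\dv(x^{q^2}-u)=\Phi-R-t\infty,\qquad \dv(x-u)=\Psi-R-\pi\infty,
\]
where $\pi=o+q+1-b$. With $N=\deg\Psi$, they satisfy the following.
\begin{compactenum}[\rm (a)]
\item $\sum_{m\ni P,\,m\ne\ell}F(m)\,m=\Phi+J$. The points of $\Phi$ are
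rational and are points of $\Psi$.
\item $\deg R+\deg J=\delta-o$ and $N+\deg J+b=\delta+q+1$.
\item For every line $m\ne\ell$ on $P$, $z(m)\le J(m)$ and $F'(m)\ge\Phi(m)$.
\end{compactenum}
\end{Le}
\begin{proof}
Dividing $\omega(\theta)$ by an equation of $C$ and restricting to $C$ gives a
section $f$ of $\O(G-C)|_C$. Its divisor is $\sum_{m\ni P}F(m)\,m$, of degree
$t+s+\delta$. The trivialization of $\A$ on $U$ turns $\beta$ into a section
$\tilde\beta$ of the same bundle, of order $t+s-q-1+b>s+o$ at $\infty$. On $U$,
write $\omega=\omega_1dx+\omega_2dy$. Then $\omega_1$ vanishes on $C$, and
\eqref{eq:theta} gives
\[
f=\tilde\beta+(x^{q^2}-x)\,g,\qquad g=-(\omega_1/y)|_C .
\]
So $g$ is regular on the affine part and has order $t+s+o$ at $\infty$. It
therefore has $\delta-o$ affine zeros.

Put $u=x-\tilde\beta/g$. Then $x^{q^2}-u=f/g$ and $x-u=\tilde\beta/g$, which
gives the orders at $\infty$. The affine divisors of $g$, $f$ and $\beta$ are
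$R+J$, $\Phi+J$ and $\Psi+J$ for some $J\ge0$. At a rational affine point we
have $x^{q^2}=x$, so (a) and (b) follow. Finally, the affine part of $Z|_C$ is
contained in the divisors of both $f$ and $g$, and hence in $J$. This is (c).
\end{proof}

We say that $P$ is of \emph{type I} if $u$ is constant, and of \emph{type II}
otherwise. We also put
\[
i=\delta-q^2+q\le q-2,\qquad
\Delta(P)=\sum_{m}\frac{(F'(m)-q)^2}{F'(m)+1},
\]
where the sum is over the rich lines $m\ne\ell$ on $P$.

\begin{Le}\label{le:types}
Suppose that $o<t-q$.
\begin{compactenum}[\rm (a)]
\item If $P$ is of type I, then $z(\ell)\le\delta+1$, and some plane on $\ell$
contains $q$ further lines on $P$, all with $F'\ge s$.
\item If $P$ is of type II, then $q\ge3$ and $z(\ell)\le Z\cdot C_P\le i$.
\item If $q\ge3$, then $\Delta(P)\ge q^2/3$ for both types.
\end{compactenum}
\end{Le}
\begin{proof}
For $q\ge3$, a single line with $F'\ge s$ contributes at least
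$(q^2-q)^2/(q^2+1)\ge q^2/3$ to $\Delta(P)$. If $u$ is constant, then
$x^{q^2}-u=(x-x_0)^{q^2}$ for some $x_0$, and $\pi=q$. So
$b=o+1\le\delta+1$, and the $q$ points with $x=x_0$ give (a) and (c).

From now on $u$ is not constant. For (b) it suffices to show that $q\ge3$ and
$N\ge q^2$. Indeed, then $z(\ell)\le b\le q-1$, so $\ell$ is rich, and
\eqref{eq:zb} and Lemma~\ref{le:u} give
\begin{equation}\label{eq:J}
Z\cdot C_P\le\deg J+b-1=\delta+q-N\le i .
\end{equation}

Write $u=u_1^r$, where $r$ is a power of $p$ and $du_1\neq0$. Let $A+a\infty$
be the polar divisor of $u_1$, with $A$ affine. Put $\alpha=\deg A$ and
$d=\alpha+a$. Then $R=rA$, so $r\alpha\le\delta$ and
$r\alpha+\pi=N\le\delta+q$. As $ra\le\max\{q,\pi\}$, we get $rd\le\delta+q$. By
(H2), $d\ge q$, and so $r\le q$.

The function $\rho=x^{q^2/r}-u_1$ has zero divisor $\Phi/r$, of degree
$t/r+\alpha$, and $d\rho=-du_1$. The divisor
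\[
\Xi=\dv(du_1)+2A+(a+1)\infty
\]
is effective, of degree $q^2-q-1+\alpha+d$. A zero of $\rho$ of order $\mu$
occurs in $\Xi$ at least $\mu-1$ times, and at least $\mu$ times if $p\mid\mu$.
Let $N_0$ be the number of zeros of $\rho$ with $p\nmid\mu$. Then
\begin{equation}\label{eq:redei}
t/r\le N_0+d+q^2-q-1,\qquad N_0\le N\le\delta+q .
\end{equation}
If $q=2$, then $\delta\le1$ and $r=1$, and \eqref{eq:redei} gives $8\le7$. So
$q\ge3$. Now \eqref{eq:redei} implies $q^3\le r(2q^2-3)+q^2+q-2$, which is
false for $r\le q/3$. Two cases remain.

\smallskip
{\bf Case 1:} $r=q$. Then $d=q$ and $\alpha<q$. So $u_1$ is the projection from
a point $O$ of $C$, and it has a pole at $\infty$.

Suppose that $O=\infty$. Then $a=q$ and $N=\pi=q^2$, so $z(\ell)\le b\le q-1$.
By Lemma~\ref{le:form}~(c), $w'\le1$ on $\ell$, so $o\le z(\ell)\le q-1$. But
$o=\pi+b-q-1\ge q^2-q$, a contradiction.

Hence $O\ne\infty$, $a=1$ and $\alpha=q-1$. This gives $\pi\le q$, $N\le q^2$
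and $\deg J\le q-2$. By (H1), the projection from $O$ is unramified at every
rational point other than $O$. So all zeros of $\rho$ other than $O$ are
simple. There are $q^2+q-1$ zeros counted with multiplicity, and at most $N$
distinct ones. Therefore $O$ is a zero of order $\mu\ge q^2+q-N\ge q$. It is
thus a line $m$ on $P$ with $F'(m)\ge q\mu$. On the other hand
$z(m)\le\deg J<q$, so $w'\le1$ on $m$ and $F'(m)\le s$. We conclude that
$\mu=q$, $N=q^2$ and $F'(m)=s$. This proves (b) and (c).

\smallskip
{\bf Case 2:} $q\ge4$ is even and $r=q/2$. Then $d\le2q+1$, and
\eqref{eq:redei} gives
\begin{equation}\label{eq:odd}
N\ge N_0\ge q^2+q+1-d\ge q^2-q .
\end{equation}
We have $x=(v/x)^q+v/x^q$, so $x-u$ is the sum of an $r$-th power and a function
of order $q^2-q-1$ at $\infty$. If $r\nmid\pi$, then $-\pi\ge q^2-q-1$ and
$N\le\delta+\pi<q$, contrary to \eqref{eq:odd}. So $r$ divides $\pi$, and hence
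$N$.

Assume that $N<q^2$, so that $N\le q^2-q/2$. The divisor $E=\Psi+\Xi-\Phi/r$ is
effective, of degree $N+d-q^2-q-1$. Up to multiples of $\infty$ we have
$\Psi\sim rA$, $\Xi\sim2A$ and $\Phi/r\sim A$, so $2E\sim(q+2)A\sim A$ by (H3).
Comparing degrees, we find
\[
A+a\infty\sim(q+1)\infty+E_1,\qquad E_1=2E+\bigl(2(q^2-N)+q+1-d\bigr)\infty .
\]
The coefficient in brackets is non-negative, and $\deg E_1=d-q-1>0$ by
\eqref{eq:odd}. The system $|A+a\infty|$ has no base points, since $A+a\infty$
is a polar divisor. So $d\ge2q$ by (H4).

If $a\le1$, then $\pi=q$ and $N\ge r(2q-1)+q>q^2$. If $a\ge3$, then $\pi=ra$
and $N=rd\ge q^2$. Hence $a=2$. Then $du_1$ has a pole of order at most $2$ at
$\infty$, so $\infty$ occurs in $E$. Therefore $E_2=E_1-2\infty$ is effective,
$1\le\deg E_2\le q-2$, and $A\sim(q+1)\infty+E_2$. By (H4), $A\ge E_2$. As $A$
is affine, there is an affine point $X$ with $\mu:=A(X)\ge2E(X)>0$. The pole of
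$du_1$ at $X$ has order at most $\mu+1$, and at most $\mu$ if $\mu$ is even.
Thus $E(X)=\Xi(X)\ge2\lfloor\mu/2\rfloor\ge2E(X)$, which is absurd.

So $N\ge q^2$, and (b) holds. By \eqref{eq:J} and \eqref{eq:odd}, at least
$q^2-2q+2$ zeros of $\rho$ have odd order and lie outside $J$. For these lines,
$F'$ is an odd multiple of $q/2$. Hence
$\Delta(P)\ge(q^2-2q+2)\,q^2/(6q+4)\ge q^2/3$.
\end{proof}

\begin{Le}\label{le:reduced}
We have $w'\le1$ everywhere. Every line $\ell\in\L$ has $o(\ell)<t-q$, and
contains at most one point of type I and at least one point of type II.
\end{Le}
\begin{proof}
First let $o(\ell)<t-q$. If $P\in\ell$ is of type I, then at least $qs=t$ lines
of $\L$ meet the plane of Lemma~\ref{le:types}~(a) outside $\ell$. Two such
points give two planes on $\ell$, and at least $t-\delta$ lines of $\L$ meet
both outside $\ell$. The hyperplane spanned by the planes then contains at
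least $t+1-\delta>\delta+q+1$ lines of $\L$, contrary to Lemma~\ref{le:hyp}. So
$\ell$ has at most one point of type I. If it has one, then $z(\ell)\le s-1$,
so $\ell$ has a second simple point. By Lemma~\ref{le:form}~(d), $\ell$
therefore always has a point of type II, and $z(\ell)\le q-2$.

Suppose that $w'(X)\ge2$. Then $z(X)\ge q$, so all lines of $\L$ on $X$ have
$o\ge t-q$. Two of them give $|\L|\ge2(t-q+1)-w(X)$, and hence
$2\delta\ge t-2q$ by Lemma~\ref{le:hyp}. This is false. So $w'\le1$, and
\eqref{eq:zb} gives $o(\ell)\le z(\ell)\le\delta+q+1<t-q$ for all $\ell\in\L$.
\end{proof}

For $q=2$ this already contradicts Lemma~\ref{le:types}~(b). So $q\ge3$ and
$0\le i\le q-2$. Since $z(\ell)\le i$, all lines $\ell\in\L$ are rich. Put
$\zeta=\sum_Pz(P)$.

Fix $\ell\in\L$. Then $\zeta=Z\cdot T=\sum_{X\in\ell}Z\cdot C_X$. All but at
most $i+1$ points of $\ell$ are of type II, and these contribute at most $i$
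each. Any other point $X$ of $\ell$ has $\delta_X\ge-q$. This follows from
Lemma~\ref{le:form}~(b) if $X\in\M'$, and from $\Gamma\cdot C_X\ge t+1$
otherwise. So $X$ contributes at most $\delta+q=q^2+i$. Hence
\begin{equation}\label{eq:region}
0\le i\le q-2,\qquad 0\le\zeta\le(q^2+1)i+(i+1)q^2 .
\end{equation}
The right-hand side in Lemma~\ref{le:count} equals $\xi^2+q^3(q^2-1)^2$, where
\[
\xi=(q^2+1)\delta'-q(q-1)^2(q+1)=2q^2-2q+(q^2+1)i-\zeta .
\]

We now bound the left-hand side from below. We have
$\sum_{\ell\in\L}k'(\ell)\ge|\M'|=(s+1)|\L|-\zeta$ and
$(F'-q)^2\ge(s-q)^2+2(s-q)(F'-s)$. So the lines of $\L$ contribute at least
$|\L|(s-q)^2-2(s-q)\zeta$. A line $m$ has at most $F'(m)+1$ simple points, so
the other rich lines contribute at least the sum of $\Delta(P)$ over all simple
points. There are at least $|\M'|-\zeta=(s+1)|\L|-2\zeta$ simple points. With
Lemma~\ref{le:types}~(c) and $|\L|=q^3+q^2-q+1+i$, we obtain
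$\Lambda(i,\zeta)\le0$, where
\[
\Lambda(i,\zeta)=(q^3+q^2-q+1+i)(4q^4-6q^3+4q^2)-(8q^2-6q)\zeta-3\xi^2-3q^3(q^2-1)^2 .
\]
The function $\Lambda$ is concave. Its values at the four vertices of the
region \eqref{eq:region} are
\begin{align*}
\Lambda(0,0)&=q^6(q-2)+2q^4+11q^3-8q^2,\\
\Lambda(0,q^2)&=q^6(q-2)+3q^4+5q^3-8q^2,\\
\Lambda(q-2,0)&=q^5(q-1)(q-4)+6q^4+15q^3-7q^2-12q-12,\\
\Lambda(q-2,2q^3-3q^2+q-2)&=q^5(q-2)(q-3)-3q^4+13q^3+6q^2-12q .
\end{align*}
All four are positive for $q\ge3$; for $q=3$, the last two are $294$ and $126$.
This contradiction proves the following.

\begin{Th}\label{th:h4}
A generator blocking set of $\h(4,q^2)$ with fewer than $q^3+q^2$ lines if
$q\ge3$, or at most $10$ lines if $q=2$, contains a pencil or a cover of a
hyperplane section $\h(3,q^2)$.
\end{Th}

\section{Polar spaces of higher rank}\label{sec:rankn}

The projective triad and the projective triangle \cite[Chapter 13]{Hi} show
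that $\epsilon\le q/2$ for even $q\ge4$, and that $\epsilon\le(q+1)/2$ for odd
$q$. So for even $q$, Theorem~\ref{th:main}~(a) is contained in \cite{DHMS},
and we assume from now on that $q$ is odd if $\S_n=\q(2n,q)$. Put $\tau=t/s$.
In all remaining cases,
\[
\delta\le s-2\qquad\mbox{and}\qquad 2\delta<t .
\]
We use induction on $n$. In rank $1$, a generator blocking set consists of all
$t+1$ points. Rank $2$ is given by Theorems~\ref{th:q5} and~\ref{th:h4}, and
for $\q(4,q)$ by \cite[Proposition 1.1]{DHMS}. So let $n\ge3$.

\subsection{Preliminaries}

For a hole $P$ and $g\in\L$, put $g^P=\erz{P,g\cap P^\perp}$. These generators
induce a generator blocking set of $P^\perp/P$, which contains a standard
example by induction. So there is a subspace $S_P\subseteq P^\perp$ of
codimension $n-1$, of pencil or quadrangle type, with $P$ in its vertex
$\nu_P$, such that the generators $g^P\subseteq S_P$ cover $S_P\cap\S_n$. We
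fix one, and put $\L_P=\{g\in\L:g^P\subseteq S_P\}$. Then $|\L_P|\ge t+1$.

The next lemma is a version of \cite[Lemma 3.4]{DHMS}.

\begin{Le}\label{le:Pi}
Let $\Pi$ be a subspace of codimension $n-1$ that contains an element of $\L$.
If $\Pi$ has no hole, then $\L$ contains a standard example. If $\Pi$ has a
hole, then it contains at most $\delta+\tau+1$ elements of $\L$.
\end{Le}
\begin{proof}
Let $g\subseteq\Pi$ be in $\L$, and put $\nu=\Pi^\perp\cap g$. Then
$\Pi^\perp/\nu$ embeds in the anisotropic space $g^\perp/g$. So $\Pi$ is of
pencil or quadrangle type with vertex $\nu$, unless $\S_n=\q^-(2n+1,q)$ and
$\Pi\cap\S_n$ is a cone over $\q^+(5,q)$.

Suppose that $\Pi$ has no hole. In the exceptional case, $\L$ induces a cover
of a base $\q^+(5,q)$ by fewer than $q^2+q$ singular subspaces. But a cover of
$\q^+(5,q)$ by planes has at least $q^2+q$ elements \cite{ESS}. In the other
two cases, note that if a generator $\gamma$ is not in $\L$, then at least $s$
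elements of $\L$ are needed to cover the complement of a hyperplane in
$\gamma$.

For pencil type, no singular subspace meets two generators on $\nu$ outside
$\nu$. If $j$ of these generators are missing from $\L$, then
$|\L|\ge t+1-j+js$, so $j=0$. For quadrangle type, suppose that a point
$X\in(\Pi\cap\S_n)\setminus\nu$ lies in no element of $\L$ inside $\Pi$. The
same argument, applied to the $\tau+1$ generators of $\Pi$ on $\erz{\nu,X}$,
gives $|\L|\ge(\tau+1)s=t+s$, a contradiction. So $\L$ contains a standard
example.

Now let $X\in\Pi$ be a hole. Then $\Pi\not\subseteq X^\perp$, so $\Pi\cap S_X$
lies in a hyperplane $B$ of $S_X$. We claim that at least $t-\tau$ elements
$g\in\L_X$ have $g^X\not\subseteq B$. This is clear if
$\nu_X\not\subseteq B$. Otherwise, in the pencil case $B$ contains at most
$\tau+1$ generators of $S_X$. In the quadrangle case it contains at most
$(s+1)(\tau+1)$ of the $(s+1)(t+1)$ points of the base, and covering the rest
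takes at least $t-\tau$ lines. This proves the claim, and none of these
elements lies in $\Pi$.
\end{proof}

\begin{Le}\label{le:W}
For every hole $P$, some subspace $W_P\supseteq S_P$ of codimension $n-2$
contains at least $t+1$ elements of $\L$.
\end{Le}
\begin{proof}
Call a singular line $h$ on $P$ \emph{good} if $h\subseteq S_P$,
$h\not\subseteq\nu_P$, and $h$ meets exactly one element $g_h$ of $\L$. Let
$\kappa$ be the number of points outside $\nu_P$ in a generator of $S_P$. Then
$S_P\setminus\nu_P$ has $(t+1)\kappa$ points of $\S_n$. Each of them lies in
some $g^P$, and each $g^P$ contains at most $\kappa$ of them. So at least
$(t+1-\delta)\kappa$ of them lie on good lines, and at least $t+1-\delta$
elements of $\L$ occur as $g_h$.

Fix a good line $h$, with holes $P=P_1,\dots,P_s$. Write $S_j=S_{P_j}$ and
$\L_j=\L_{P_j}\setminus\{g_h\}$. The generator $\gamma=g_h^{P_j}$ does not
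depend on $j$. For $g\in\L\setminus\{g_h\}$, the space $g\cap h^\perp$ has
dimension $n-2$, and
\[
\bar g:=\erz{h,g\cap h^\perp}=\erz{h,g^{P_j}\cap h^\perp}
\]
is a generator on $h$.

Suppose that $h\subseteq S_j$. As $h$ meets only one element of $\L$, it is not
in the vertex of $S_j$, and $\gamma\subseteq S_j$. If $S_j$ is of pencil type,
then $\bar g=\gamma$ for all $g\in\L_j$. If it is of quadrangle type, then each
of the $\tau$ generators $\gamma'\ne\gamma$ of $S_j$ on $h$ equals $\bar g$ for
at least $s$ elements $g$. Indeed, in the base, $\gamma'$ is a line that is not
of the form $g^{P_j}$, and its $s$ points off $\gamma$ have to be covered. In
both cases this accounts for all but at most $\delta$ of the $t+\delta$
elements $g\ne g_h$.

Taking $j=1$, we see that there are at most $\tau+\delta\le t$ distinct
generators $\bar g$. If $h\not\subseteq S_j$ for some $j$, then the $\bar g$
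with $g\in\L_j$ would induce a generator blocking set of $h^\perp/h$, which has
at least $t+1$ elements. So $h\subseteq S_j$ for all $j$.

As $\delta<s\le t$, the family of the $\bar g$ determines the type of $S_j$.
For quadrangle type it also determines the $\tau$ generators $\gamma'$. Hence
the hyperplane $K=S_j\cap h^\perp$ of $S_j$ does not depend on $j$. It is
$\gamma^\perp$ for pencil type, and the span of $\gamma$ and the $\gamma'$ for
quadrangle type.

Let $g\in\L_j\cap\L_{j'}$ with $j\ne j'$. Then $g$ is spanned by
$g\cap P_j^\perp$ and $g\cap P_{j'}^\perp$, and $\dim(g\cap K)\le n-2$.
Therefore $S_j+S_{j'}=K+g$, and this space has codimension $n-2$. Any three of
the sets $\L_j$ share at least $t-2\delta>0$ elements. So $W=S_j+S_{j'}$ is the
same for all pairs, and it contains every $g$ that lies in two of the $\L_j$.
If there are $c$ such elements, then
\[
st\le\sum_j|\L_j|\le sc+(t+\delta-c).
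\]
As $\delta<s-1$, this gives $c\ge t$. So $W$ contains at least $t$ elements of
$\L\setminus\{g_h\}$.

Two different subspaces $W$ arising from good lines would meet in $S_P$, which
contains no element of $\L$. Since $|\L|<2t$, the space $W$ does not depend on
$h$. If it contained only $t$ elements of $\L$, then no $g_h$ would lie in $W$.
This would give $t+1-\delta\le\delta+1$, contrary to $2\delta<t$.
\end{proof}

A hyperplane misses $ts^{2n-2}$ points of $\S_n$ if it is tangent, and at least
$(t-\tau)s^{n-1}(s^n-1)/(s-1)$ points otherwise. For $n\ge3$, both numbers
exceed $|\L|s^{n-1}$, so the holes lie in no hyperplane. Choose a hole $P$, and
then a hole $P'\notin W_P$. The space $W_P\cap W_{P'}$ has codimension at least
$n-1$. By Lemma~\ref{le:W}, we conclude:
\begin{equation}\label{eq:Pi}
\mbox{some $\Pi$ of codimension $n-1$ contains at least $t+1-\delta$ elements of $\L$.}
\end{equation}

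\subsection{The polar spaces $\q^-(2n+1,q)$ and $\h(2n,q^2)$}

Here $2\delta\le2s-4<t-q=t-\tau$, so $t+1-\delta>\delta+\tau+1$. Hence
\eqref{eq:Pi} and Lemma~\ref{le:Pi} prove Theorem~\ref{th:main}~(b) and~(c).

\subsection{The polar space $\q(2n,q)$}

Here $\tau=1$. By \eqref{eq:Pi} and Lemma~\ref{le:Pi}, we may assume that
$\delta=(q-1)/2$, that $\Pi$ has a hole, and that $\Pi$ contains exactly
$\delta+2$ elements of $\L$. So exactly $q-1$ elements lie outside $\Pi$.

Let $X$ be any hole of $\Pi$. The generators $g^X$ take at least $q+1$ values,
and $\Pi$ contains at most two generators on $X$. Hence $\Pi$ is of quadrangle
type, with vertex $\nu$ say, and both generators of $\Pi$ on $X$ are of the
form $g^X$ with $g\subseteq\Pi$. Moreover, the $g^X$ take exactly $q+1$ values,
and these form a standard example in $X^\perp/X$. Two of them meet in
$\erz{\nu,X}$, so this example is not a cone over a regulus. It is therefore
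the pencil on $\erz{\nu,X}$. It follows that every element of $\L$ meets
$\erz{\nu,X}$ in a hyperplane of $\erz{\nu,X}$.

Suppose that some $g_1\in\L$ does not contain $\nu$. Consider the grid
$\q^+(3,q)$ in $\Pi/\nu$. The elements of $\L$ in $\Pi$ give $\delta+2$ of its
lines, and both reguli occur. At most $q-2$ further elements contain $\nu$, and
each of them covers one point of the grid. So at least
$q(q-\delta)-(q-2)\ge q+2$ points $\erz{\nu,X}/\nu$ of the grid lie in no
element of $\L$ containing $\nu$.

For each of these points, the affine space $\erz{\nu,X}\setminus\nu$ contains a
hole, because at most $q-1$ elements of $\L$ do not contain $\nu$. By the
above, $g_1$ meets all these affine spaces. So the $q+2$ points of the grid are
pairwise collinear, which is impossible.

Hence all elements of $\L$ contain $\nu$. Every line of $\nu^\perp/\nu$ is the
projection of a generator disjoint from $\nu$, so $\L$ induces a generator
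blocking set of $\nu^\perp/\nu$. The case $n=2$ now completes the proof of
Theorem~\ref{th:main}~(a).

\section{Remarks}\label{sec:remarks}

The ranges in Theorem~\ref{th:main} are best possible. A cone over a generator
blocking set of $\S_2$ is a generator blocking set of $\S_n$, and it contains a
standard example only if its base does. So it suffices to consider $n=2$.

For (a), a smallest non-trivial blocking set of a plane of $\pg(3,q)$ meets all
planes and contains no line. Under the duality between $\mathrm{W}(3,q)$ and
$\q(4,q)$, it becomes a generator blocking set with $\delta=\epsilon$ that
contains no pencil and no regulus.

For (b), and for (c) with $q\ge3$, take the set of $t+s$ lines described at the
start of the paper. It has $\delta=s-1$ and contains no pencil. Its lines
inside a subquadrangle of order $(s,q)$ cover at most
$1+(q+1)s+s(s+1)<(s+1)(t+1)$ points, so it contains no standard example.

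For (c) with $q=2$, we quote the maximal partial spread of $\h(4,4)$ with $11$
lines known from computer searches \cite{CF}. It has $\delta=2$, and it
contains no standard example because $\h(3,4)$ has no spread. This example is
not used in any proof above.

A cover of $\h(3,q^2)$ has at least $q^3+q$ lines, and this bound is attained
\cite{M98}. So in $\h(2n,q^2)$ the set $\L$ must contain a pencil when
$\delta\le q-2$, and the second standard example first appears at $\delta=q-1$.

Maximal partial spreads are generator blocking sets. Two elements of a standard
example can be disjoint only if $n=2$ and the example is of quadrangle type.
The quadrangle $\h(3,q^2)$ has no spread, and $\q(4,q)$ has one only for even
$q$ \cite{PT}. Theorem~\ref{th:main} therefore gives the bounds of
Table~\ref{tab:spreads}. For even $q$, a maximal partial spread of $\q^-(5,q)$
is a spread of a $\q(4,q)$ or has at least $q^2+q$ lines. We do not claim that
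these bounds are attained by partial spreads. Probabilistic constructions of
small maximal partial spreads in generalized quadrangles are given in \cite{SV}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Polar space & Earlier bound & New bound\\
\hline
$\q^-(5,q)$, $q$ odd & $q^2+1+\frac49q$ \cite{M06} & $q^2+q$\\
$\q^-(2n+1,q)$, $n\ge3$ & about $q^2+0.38\,q$ \cite{DHMS} & $q^2+q$\\
$\h(4,q^2)$, $q\ge3$ & $q^3+O(q^{3/2})$ \cite{MS} & $q^3+q^2$\\
$\h(2n,q^2)$, $n\ge3$, $q\ge3$ & $q^3+q-2$ \cite{DHMS} & $q^3+q^2$\\
\hline
\end{tabular}
\caption{Lower bounds on the size of maximal partial spreads}\label{tab:spreads}
\end{center}
\end{table}

The polar spaces $\mathrm{W}(2n+1,q)$ with $q$ odd and $\h(2n+1,q^2)$, which
were left open in \cite{DHMS}, are not treated here either.

\end{document}
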